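# Classification of modular and super-modular categories with twists of large order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, this paper finds the smallest possible $p$-adic valuation of the dimension of a modular category whose $T$-matrix has a given order. When the quantum dimensions are positive, the extremal categories are classified in all ranks: the order of $T$ divides $2\dim\mathcal C$ unless $\mathcal C$ has a Deligne factor of quantum $SU(2)$ type at a prime power root of unity. The proof uses an analogue of Burnside's transfer theorem. As a consequence, the dimension of every non-split super-modular category is divisible by $4$.

## 1. Introduction

A system of anyons has two basic numerical invariants, its total quantum dimension and its set of topological spins. The spins are rational [AM, V], and one may ask how large their denominators can be in a system of given dimension. For systems built from electrons, a related question is when the local fermion decouples from the anyons.

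Bruillard, Galindo, Ng, Plavnik, Rowell and Wang [BGNPRW] answered the second question in rank at most $6$, where the non-split super-modular categories have the fusion rules of $PSU(2)_6$ or $PSU(2)_{10}$. Two conjectures discussed there are now theorems: the existence of minimal modular extensions [JFR] and rank-finiteness for braided fusion categories [JMNR]. On the first question, Etingof [E] proved that the order $N$ of $T$ divides $(\dim\mathcal C)^3$, and [BNRW] shows that $N$ and $\dim\mathcal C$ have the same prime divisors.

Theorem 3.1 below gives the sharp relation between $N$ and $\dim\mathcal C$ for all modular categories. For positive dimensions it shows that every failure of $N\mid 2\dim\mathcal C$ is caused by a Deligne factor. Up to fusion rules, this factor is $PSU(2)_{p^a-2}$ for an odd prime $p$, or a minimal modular extension of $PSU(2)_{2^n-2}$. Theorem 4.1 deduces a splitting criterion and a characterization of $PSU(2)_{2^n-2}$ among super-modular categories of arbitrary rank. The factorization is not proved without positivity, and rank-finiteness for general fusion categories is not settled here.

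The closest earlier classification is that of transitive modular categories by Ng, Wang and Zhang [NWZ]. The comparison of indicators with the Frobenius map in Proposition 2.2 comes from the Cauchy theorems of [KSZ, BNRW], and is also used in [L]. Schopieray [S] studies the modular representation one prime at a time to bound conjugates of the dimension. Proposition 2.3 is modelled on Brauer's block theory, and Lemma 3.3 uses Cassels' mean square method [C].

## 2. Modular Categories and Local Factors

Let $\mathcal C$ be a modular category over $\mathbb C$. Write $\Pi$ for its set of simple classes, $0$ for the unit, $d_X$ for the dimensions and $\theta_X$ for the twists. Put $D^2=\dim\mathcal C=\sum d_X^2$ with $D>0$. Let $T=\operatorname{diag}(\theta_X)$ have order $N$.

The normalized $S$-matrix is symmetric and unitary, $DS$ has algebraic integer entries, and $S_{0X}=d_X/D$ is real and nonzero. The characters of the Grothendieck ring $K$ are $\chi_Y(X)=S_{XY}/S_{0Y}$. For $x\in K\otimes\mathbb C$ put $\chi(x)=\operatorname{diag}(\chi_Y(x))$. Multiplication by $x$ has matrix $S^{-1}\chi(x)S$ in the basis $e_X$.

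Call $\mathcal C$ **positive** if all $d_X>0$, as holds for unitary categories. Divisibility is meant in the ring of algebraic integers. The automorphism $\sigma_k$ raises roots of unity to the power $k$.

### 2.1. Properties

Let $\mathfrak s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The following results are known.

**Theorem 2.1.**

(a) [NS], [DLN, Theorem II]. There is a root of unity $\gamma$ such that $\mathfrak s\mapsto S$, $\mathfrak t\mapsto\gamma T$ defines a representation $\rho$ of $SL_2(\mathbb Z/L)$ over $\mathbb Q(\zeta_L)$, where $L$ is the order of $\gamma T$. For $k$ prime to $L$, the matrix $G_k=\rho(\operatorname{diag}(k,k^{-1}))$ is a signed permutation matrix, and $\sigma_k(S)=G_kS$.

(b) [BNRW, Theorem 3.9]. The same prime ideals divide $N$ and $\dim\mathcal C$.

(c) [M]. A fusion subcategory $\mathcal P$ and its centralizer $\mathcal P'$ satisfy $\dim\mathcal P\dim\mathcal P'=\dim\mathcal C$ and $\mathcal P''=\mathcal P$. If $\mathcal P\cap\mathcal P'$ is trivial, then both are modular and $\mathcal C\cong\mathcal P\boxtimes\mathcal P'$.

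(d) [NS, §2 and Corollary 5.6], applied to $\mathcal Z(\mathcal C)=\mathcal C\boxtimes\mathcal C^{\rm rev}$. For $m\ge1$ and $V,X,Y\in\Pi$, the generalized Frobenius–Schur indicator
$$\sum_{a,b}S_{Xa}\overline{S_{Yb}}\,(\theta_a/\theta_b)^mN_{ab}^V$$
is the trace of an operator on $\operatorname{Hom}(X\otimes Y,V^{\otimes m})$ whose $m$-th power is the scalar $\theta_Y/\theta_X$.

Put $U=\rho(\mathfrak s\mathfrak t\mathfrak s^{-1})$. By the Verlinde formula, the sum in (d) is the $(X,Y^*)$ entry of $U^m\chi(V)U^{-m}$. In particular this matrix has algebraic integer entries.

### 2.2. Local Factors and the Principal Block

Fix a prime $p\mid L$ and let $q=p^b$ be the $p$-part of $L$. Then $SL_2(\mathbb Z/q)$ is a direct factor of $SL_2(\mathbb Z/L)$. Let $s$ and $t$ be the images under $\rho$ of its elements $\mathfrak s$ and $\mathfrak t$. The matrix $s$ is the **local factor** of $S$ at $p$.

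The matrix $t=\operatorname{diag}(t_X)$ is the $p$-part of $\gamma T$ and has order $q$. Thus $t_X/t_0$ is the $p$-part of $\theta_X$. Also $S=ss'$, where $s'$ is the product of the other local factors and commutes with $s$ and $t$. All these matrices are unitary. Transposition corresponds under $\rho$ to exchanging the diagonal entries of an element of $SL_2$, so $s$ is symmetric. The modular relations give
$$sts^{-1}=s^{-1}ts=t^{-1}s^{-1}t^{-1}.\tag{1}$$

Checking on generators shows that $\sigma_k(\rho(g))=\rho(\delta g\delta^{-1})$ for $\delta=\operatorname{diag}(k,1)$. Hence $s$ has entries in $\mathbb Q(\zeta_q)$. From now on $k\in(\mathbb Z/q)^\times$ is lifted so that $k\equiv1 \pmod{L/q}$. Then $\sigma_k$ fixes $s'$, and $\sigma_k(s)=G_ks=sG_k^{-1}$. Writing $G_k^{-1}e_X=\epsilon_k(X)e_{kX}$ defines an action of $(\mathbb Z/q)^\times$ on $\Pi$, with
$$\sigma_k(s_{XY})=\epsilon_k(X)s_{kX,Y}=\epsilon_k(Y)s_{X,kY},\qquad t_{kX}=t_X^{k^2}.\tag{2}$$
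"Orbit" always refers to this action. Since $s'$ is unitary and preserves the eigenspaces of $t$, every root of unity $\zeta$ satisfies
$$\sum_{t_Y=\zeta}|s_{Y0}|^2=\sum_{t_Y=\zeta}d_Y^2/D^2.\tag{3}$$

**Proposition 2.2.** *The entries of $s$ are integral at every prime not dividing $p$.*

*Proof.* Let $\lambda$ be a prime of $\mathbb Q(\zeta_L)$ over $\ell\ne p$, with local ring $\mathcal O_\lambda$. Define $\tau\in K\otimes\mathbb Q(\zeta_L)$ by $\chi(\tau)=t$. Choose a scalar $c$ such that $x=c\tau=\sum x_VV$ lies in $K\otimes\mathcal O_\lambda$ and is nonzero modulo $\lambda$. Choose a power $m>1$ of the order of the residue field with $m\equiv1\pmod q$. Then
$$x^m\equiv\sum x_VV^m\pmod\lambda.$$

Apply Theorem 2.1(d) with $Y=0$. As $m$ is a power of $\ell$, all $m$-th roots of $\theta_X^{-1}$ are congruent to one root of unity $\eta_X$ modulo a prime over $\lambda$. So the $(X,0)$ entry of $U^m\chi(x)U^{-m}$ is congruent to $\eta_X$ times the coefficient of $X$ in $x^m$.

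On the other hand $\chi(x)=ct$, and $U^mtU^{-m}$ depends only on $m$ modulo $q$. The entry therefore equals its value for $m=1$, which is $\theta_X^{-1}x_X$. Hence $x^m\not\equiv0$.

Since $\tau^m=\tau$, we have $x^m=c^{m-1}x$. So $c$ is a unit and $\tau\in K\otimes\mathcal O_\lambda$. By (1), multiplication by $\tau$ has matrix $t^{-1}s^{-1}t^{-1}$. Thus $s^{-1}$, and with it $s=s^{-3}$, is integral at $\lambda$. ∎

Now let $\lambda$ be a prime over $p$, with valuation $v_p$ normalized by $v_p(p)=1$. Put $v=v_p(\dim\mathcal C)$. Proposition 2.2 for the other primes shows that $s'$ is invertible over $\mathcal O_\lambda$. So all entries of $s$ have valuation at least $-v/2$. The **principal $p$-block** is
$$\Lambda=\{Y\in\Pi:\ \chi_Y(X)\equiv d_X \pmod\lambda\ \text{ for all }X\}.$$

**Proposition 2.3.**

(a) *If $Y\in\Lambda$ and $X\notin\Lambda$, then $s_{XY}=0$.*

(b) *If $Y\in\Lambda$, then $v_p(s_{XY})\ge v_p(s_{0Y})=v_p(d_Y/D)$ for all $X$.*

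*In particular $\Lambda=\{Y:s_{0Y}\neq0\}$ and $v=-2v_p(s_{00})$, so neither depends on $\lambda$. All twists in $\Lambda$ have $p$-power order.*

*Proof.* (a) For each $W\notin\Lambda$ choose $V_W$ with $\chi_W(V_W)\not\equiv d_{V_W}$, and put
$$y=\prod_{W\notin\Lambda}\frac{V_W-\chi_W(V_W)}{d_{V_W}-\chi_W(V_W)}.$$
The matrices $\chi(y^{p^j})$ converge $\lambda$-adically to the coordinate projection $J$ onto $\Lambda$. Since $\chi(K\otimes\mathcal O_\lambda)$ has finite index in $\mathcal O_\lambda^\Pi$, it contains $J$.

Take $m\equiv1\pmod q$ with $m\equiv0\pmod{L/q}$, so that $U^m=t^{-1}s^{-1}t^{-1}$. Theorem 2.1(d) shows that $s^{-1}Js$ is integral at $\lambda$. Its entries lie in $\mathbb Q(\zeta_q)$, which has only one prime over $p$. By Proposition 2.2 they are therefore algebraic integers.

Every Galois conjugate of $s^{-1}Js$ is an orthogonal projection. Each diagonal entry is thus an algebraic integer with all conjugates in $[0,1]$, so it is $0$ or $1$. Hence $s^{-1}Js$ is diagonal and commutes with $t$. So $J$ commutes with $sts^{-1}$, and by (1) with $s$.

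(b) For $Y\in\Lambda$, the vector $Se_Y/S_{0Y}=(\chi_Y(X))_X$ is integral and congruent to $(d_X)_X\not\equiv0$. Applying $s'^{-1}$ shows that $se_Y/S_{0Y}$ is integral and congruent to $se_0/S_{00}\not\equiv0$. In particular
$$s_{0Y}/S_{0Y}\equiv s_{00}/S_{00}.$$
If this residue were zero, then $s_{Y0}/S_{00}=d_Ys_{0Y}/S_{0Y}\equiv0$ for all $Y\in\Lambda$. By (a) this would contradict $se_0/S_{00}\not\equiv0$. So $s_{0Y}/S_{0Y}$ is a unit, which proves (b).

The assertion on twists holds because $s$ commutes with the prime-to-$p$ part of $T$. ∎

### 2.3. A Factorization Theorem

**Theorem 2.4.** *Let $\mathcal C$ be positive, and suppose that $\theta_Y\ne1$ for all $Y\in\Lambda\setminus\{0\}$. Then $\mathcal C\cong\mathcal P\boxtimes\mathcal K$, where $\mathcal P$ has simple classes $\Lambda$ and $\dim\mathcal K$ is prime to $p$. Moreover $\dim\mathcal P=|s_{00}|^{-2}$, and*
$$\chi_Z(k0)=\epsilon_k(0)\,\sigma_k(s_{0Z})/s_{0Z}\qquad(Z\in\Lambda).\tag{4}$$

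*Proof.* Let $\Omega=\{Y:t_Y=t_0\}$. By hypothesis $\Lambda\cap\Omega=\{0\}$. The matrix $s$ preserves the span of $\Lambda$, and $s'$ preserves the span of $\Omega$. Hence
$$S_{ZY}=s_{Z0}\,s'_{0Y}\qquad(Z\in\Lambda,\ Y\in\Omega).$$
It follows that $d_Z=s_{Z0}/s_{00}$ and $DS_{ZY}=d_Zd_Y$. The balancing equation reads
$$DS_{ZY}=\sum_WN_{Z^*Y}^W\frac{\theta_W}{\theta_Z\theta_Y}d_W.$$
Since the dimensions are positive, every root of unity occurring in this sum is $1$. So $Z$ and $Y$ centralize each other.

Let $\mathcal P$ be the fusion subcategory generated by $\Lambda$. By (3),
$$\dim\mathcal P\ge\sum_{Z\in\Lambda}d_Z^2=|s_{00}|^{-2},\qquad \dim\mathcal P'\ge\sum_{Y\in\Omega}d_Y^2=|s_{00}|^2\dim\mathcal C.$$
Theorem 2.1(c) forces equality in both places. Thus $\mathcal P$ and $\mathcal K=\mathcal P'$ have simple classes $\Lambda$ and $\Omega$, and $\mathcal C\cong\mathcal P\boxtimes\mathcal K$. The twists of $\mathcal K$ have order prime to $p$, so Theorem 2.1(b) applies. Formula (4) follows by applying $\sigma_k$ to $S_{0Z}=s_{0Z}s'_{00}$. ∎

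## 3. Modular Categories with Twists of Large Order

For even $m$, the pointed category on $\mathbb Z/m$ with twists $e^{\pi ix^2/m}$ has $N=2\dim\mathcal C$. Two families violate $N\mid2\dim\mathcal C$:

- For an odd prime power $q\ge5$, the category $PSU(2)_{q-2}$ has $N=q$ and dimension $q/(4\sin^2(\pi/q))$. The first is the Fibonacci category.
- For $\kappa=2^n\ge4$, the category $SU(2)_{\kappa-2}$ has $N=4\kappa$ and dimension $\kappa/(2\sin^2(\pi/\kappa))$. The first is an Ising category.

A positive premodular category $\mathcal B$ is **super-modular** if its Müger center is $\mathrm{sVec}=\langle f\rangle$. A **minimal modular extension** of $\mathcal B$ is a modular category of dimension $2\dim\mathcal B$ containing it. For example $SU(2)_{\kappa-2}$ is one for $PSU(2)_{\kappa-2}$, and $PSU(2)_2=\mathrm{sVec}$.

**Theorem 3.1.** *Let $\mathcal C$ be a modular category, $p$ a prime and $a=v_p(N)$. Suppose that $v_p(2\dim\mathcal C)<a$.*

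(i) *One of the following holds:*

- *$p$ is odd, $p^a\ge5$, and $v_p(\dim\mathcal C)=a-2/\varphi(p^a)$;*
- *$p=2$, $a\ge4$, and $v_2(\dim\mathcal C)=a-1-2^{4-a}$.*

(ii) *If $\mathcal C$ is positive, then $\mathcal C\cong\mathcal P\boxtimes\mathcal K$, where the twists of $\mathcal P$ have $p$-power order and $\dim\mathcal K$ is prime to $p$. For odd $p$, the category $\mathcal P$ has the fusion rules of $PSU(2)_{p^a-2}$. For $p=2$, it is a minimal modular extension of a super-modular category with the fusion rules of $PSU(2)_{2^{a-2}-2}$, and its only invertible objects are $\mathbf 1$ and $f$.*

*Proof.* Part (i) is contained in Lemmas 3.4 and 3.5 below. Those lemmas also show that the only $Y\in\Lambda$ with $t_Y=t_0$ is $0$. So Theorem 2.4 gives the factorization, and Lemma 3.6 identifies $\mathcal P$. ∎

**Corollary 3.2.**

(a) *For every modular category, $N$ divides four times the least positive integer divisible by $\dim\mathcal C$.*

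(b) *Every positive modular category is a Deligne product of factors $\mathcal P$ as in Theorem 3.1, for distinct primes, and a category $\mathcal D$ with $\operatorname{ord}T_{\mathcal D}\mid2\dim\mathcal D$.*

(c) *For positive $\mathcal C$ one has $N\le(10-2\sqrt5)\dim\mathcal C$. Equality holds for the product of an Ising and a Fibonacci category.*

*Proof.* Part (a) follows from (i), and (b) follows by applying (ii) one prime at a time.

For (c), note that $\dim\mathcal D$ is the largest of its conjugates. So $\operatorname{ord}T_{\mathcal D}/\dim\mathcal D$ is at most $2$, and it is at most $1$ if a factor for $p=2$ has been removed. For the factors $\mathcal P$, the corresponding ratios are $4\sin^2(\pi/q)$ and $8\sin^2(\pi/\kappa)$. The first exceeds $1$ only for $q=5$, where it equals $(5-\sqrt5)/2$. The second is at most $4$. ∎

### 3.1. Mean Squares

For a cyclotomic number $\beta$, let $M(\beta)$ be the mean of $|\sigma(\beta)|^2$ over its conjugates.

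**Lemma 3.3.** *Let $q>1$ be a power of $p$, and let $\beta\ne0$ lie in $(1-\zeta_q)\mathbb Z[\zeta_q]$.*

(a) *$M(\beta)\ge2$. If $p=2$, then $M(\beta)$ is an even integer.*

(b) *Suppose that $p$ is odd, $\bar\beta=\pm\beta$ and $M(\beta)\le2p/(p-1)$. Then either $\beta=\omega-\omega^{-1}$ with $\omega^q=1$, or $p=3$, $q\ge9$ and $M(\beta)=3$.*

(c) *Suppose that $p=2$, $q\ge8$, $\bar\beta=\pm\beta$ and $M(\beta)=2$. Then $\beta=i^j(\omega+\omega^{-1})$, where $\omega^q=1$ and $\omega$ has order at least $8$.*

*Proof.* Write $\beta=\sum_{0\le j<q/p}\beta_j\zeta_q^j$ with $\beta_j\in\mathbb Z[\zeta_p]$. Taking traces gives $M(\beta)=\sum M(\beta_j)$.

If $p=2$, the $\beta_j$ are integers with even sum, which proves (a). If $M(\beta)=2$, then $\beta=\zeta'+\zeta''$ for $q$-th roots of unity $\zeta'\ne\pm\zeta''$. As $\bar\beta=\beta/(\zeta'\zeta'')$, we get $\zeta'\zeta''=\pm1$. Take $\omega=\zeta'$ or $\omega=i\zeta'$ to obtain (c).

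Let $p$ be odd. A nonzero element $\alpha=\sum_{j \bmod p}c_j\zeta_p^j$ satisfies
$$(p-1)M(\alpha)=\sum_{i<j}(c_i-c_j)^2.$$
This sum is at least $2p$ if two coefficients differ by $2$ or more. Otherwise it equals $m(p-m)$ for some $0<m<p$. So $M(\alpha)\ge1$, and $M(\alpha)\le p/(p-1)$ only if $\alpha=\pm\zeta_p^j$.

If $1-\zeta_p$ divides $\alpha$, we may arrange that $\sum c_j=0$. The sum is then $p\sum c_j^2\ge2p$, with equality only for a difference of two $p$-th roots of unity. Together these estimates prove (a).

For (b), conjugation preserves the set of $j \bmod q/p$ with $\beta_j\ne0$, and acts on it by $j\mapsto-j$.

- If the set has one element, then $\beta=\zeta'-\zeta''$ by the last paragraph.
- If it has two, conjugation exchanges them. Both components then have $M\le p/(p-1)$, so they are roots of unity. Divisibility by $1-\zeta_q$ again gives $\beta=\zeta'-\zeta''$.
- If it has more, then $q>p$ and $M(\beta)\ge3$. This forces $p=3$ and $M(\beta)=3$.

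In the first two cases $\zeta'$ and $\zeta''$ are $q$-th roots of unity, and $\bar\beta=\pm\beta$ gives $\zeta'\zeta''=1$. ∎

For the rest of this section assume the hypothesis of Theorem 3.1. Then $1\le a\le b$, and $v>0$ by Theorem 2.1(b).

If $p=2$, then in fact $v\ge1$. Otherwise Lemma 3.3(a) applies to $\sqrt2\,s_{00}\in\mathbb Z[\zeta_{8q}]$ and gives $M(s_{00})\ge1$. All conjugates of $s_{00}$ have modulus at most $1$, so $s_{00}\overline{s_{00}}=1$ and $v=0$, a contradiction. Thus $a\ge3$ and $q\ge8$ when $p=2$.

Put $Q=q$ for odd $p$ and $Q=q/2$ for $p=2$. Choose $r\in\mathbb Z[\zeta_q]$ with $r^2=\pm Q$, taking $r=\sqrt Q$ when $p=2$, and put
$$\beta_{XY}=r\,s_{XY}.$$
Since $v<v_p(Q)$, every $\beta_{XY}$ lies in $(1-\zeta_q)\mathbb Z[\zeta_q]$. Equation (2) holds for $\beta$, with the signs multiplied by $\sigma_k(r)/r=\pm1$.

The **mass** of column $Y$ on a set $O\subset\Pi$ is $\sum_{X\in O}|s_{XY}|^2$. The column **meets** $O$ if this is nonzero. Every column has total mass $1$. If $O$ is the orbit of $X$, then by (2) the mass is
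$$|O|\,M(\beta_{XY})/Q.\tag{5}$$

Call $X$ **primitive** if $t_X$ has order $q$. By (2), its stabilizer then lies in $\Sigma=\{k:k^2=1\}$. So the size of its orbit is a multiple of $w=\varphi(q)/|\Sigma|$. If the size is exactly $w$, then $t$ takes distinct values on the orbit, and $\overline{\beta_{XY}}=\pm\beta_{XY}$ for all $Y$.

In all cases $2w/Q=(p-1)/p$. So (5) and Lemma 3.3(a) give:

$(*)$ *A column that meets an orbit $O$ has mass at least $\frac{|O|}{w}\cdot\frac{p-1}{p}$ on it.*

By (3), column $0$ meets a primitive orbit. Finally put $E=t^{q/p}$ and $F=s^{-1}Es$. Thus $X$ is primitive exactly when $Ee_X\neq e_X$.

### 3.2. Odd Primes

**Lemma 3.4.** *Let $p$ be odd. The primitive elements of $\Lambda$ form one orbit, which has size $w$ and contains $0$. Moreover $\beta_{00}=\omega-\omega^{-1}$ with $\omega$ of order $q$, and $q=p^a\ge5$, $v=a-2/\varphi(q)$.*

*Proof.* Here $(p-1)/p>1/2$. By $(*)$, a column meets at most one orbit of size at least $w$, and such an orbit has size exactly $w$. Let $O$ be the primitive orbit met by column $0$, and let $Y\in O$.

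*Step 1: $Fe_Y\ne e_Y$, and if $q>p$ then $e_Y$ is not an eigenvector of $F$.*

If $q=p$, then $F$ and $tFt^{-1}$ generate the image of $SL_2(\mathbb F_p)$. So $Fe_Y=e_Y$ would imply $te_Y=e_Y$, which is false.

If $q>p$, the kernel of reduction modulo $q/p$ is $\mathfrak{sl}_2(\mathbb F_p)$, and a computation there gives
$$(tFt^{-1})(t^{-1}Ft)=F^2E^2.$$
So a common eigenvector of $t$ and $F$ is fixed by $E^2$, and hence by $E$. This excludes $e_Y$.

*Step 2: some entry of $\beta$ has valuation $1/\varphi(q)$.*

By Step 1, column $Y$ meets a primitive orbit $O'$, necessarily of size $w$. Let $\beta'$ be an entry of $\beta$ in $O'\times\{Y\}$. By (5), $M(\beta')\le2p/(p-1)$.

In the exceptional case of Lemma 3.3(b), column $Y$ would be supported on $O'$. But $E$ is scalar on $O'$ when $p=3$, because $k^2\equiv1\pmod 3$. This would contradict Step 1. So $\beta'=\omega'-\omega'^{-1}$ with $\omega'\ne1$.

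Suppose that $\omega'$ has order less than $q$. Then $q>p$, and $\sigma_k$ fixes $\beta'$ for $k=1+q/p$. So the distinct columns $Y$ and $kY$ agree up to a sign on $O'$, where each has mass greater than $1/2$. This contradicts their orthogonality. Hence $\omega'$ has order $q$, and $v_p(\beta')=1/\varphi(q)$.

*Step 3: conclusion.*

The entry $\beta_{00}$ has the least valuation of all entries, and this valuation is positive. So it equals $1/\varphi(q)$. The stabilizer of $0$ fixes $\beta_{00}^2$, and $\mathbb Q(\zeta_q)$ is totally ramified at $p$. Hence the orbit of $0$ has size at least $\varphi(q)/2=w$. Column $0$ meets this orbit, so it is $O$. Taking $Y=0$ in Step 2 gives the form of $\beta_{00}$.

Finally $v=b-2/\varphi(q)$. Since $v>0$, we have $q\ge5$. Since $v<a\le b$, we have $a=b$. ∎

### 3.3. The Prime 2

Here $w=q/8$ and $\Sigma=\{\pm1,\pm h\}$ with $h=1+q/2$. The matrix $H=G_h$ satisfies $\sigma_h(s)=Hs$, and a computation in $SL_2(\mathbb Z/q)$ gives
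$$tFt^{-1}=FHE.\tag{6}$$

By (5) and Lemma 3.3, a column has mass $0$, $\frac12$ or $1$ on each primitive orbit. If the mass is $\frac12$, then the orbit has size $w$ and the entries of $\beta$ on it have the form $i^j(\omega+\omega^{-1})$. Such an entry has valuation $4/\operatorname{ord}\omega$.

**Lemma 3.5.** *Let $p=2$. The primitive elements of $\Lambda$ form one orbit $O$, which has size $w$ and contains $0$. Moreover $\beta_{00}=i^j(\omega+\omega^{-1})$ with $\omega$ of order $q/2$, and $q=2^a\ge16$, $v=a-1-16/q$. For $g=1+q/4$, the automorphism $\sigma_g$ negates $\beta_{0Z}$ if $Z\in O$ and fixes it otherwise.*

*Proof.* The $(0,0)$ entry of (1) is
$$\sum_Z|s_{Z0}|^2t_Z=t_0^{-2}\,\overline{s_{00}}.\tag{7}$$

We also need a Gauss sum. Suppose that $O$ is a primitive orbit of size $w$, and that $|s_{Y0}|^2=c\,|\omega+\omega^{-1}|^2$ for some $Y\in O$, with $c$ rational and $\omega$ of order $q$. Then
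$$\Big|\sum_{Z\in O}|s_{Z0}|^2t_Z\Big|=c\sqrt Q.\tag{8}$$
For $q=8$ this holds because $O$ is a single point. For $q\ge16$, put $\zeta=t_Y$ and write $\omega=\zeta^m$ with $m$ odd. The sum equals
$$\frac c4\sum_{k\text{ odd}}\zeta^{k^2}\big(2+\zeta^{2mk}+\zeta^{-2mk}\big),$$
where $k$ runs modulo $q$. The substitution $k\mapsto k+q/4$ shows that $\sum_{k\text{ odd}}\zeta^{k^2}=0$. Completing the square leaves $\frac c2\zeta^{-m^2}\sum_{k \bmod q}\zeta^{k^2}$, and the last sum has modulus $\sqrt{2q}$. This proves (8).

*Step 1: column $0$ has total mass $\frac12$ on the primitive elements.*

Otherwise that mass is $1$, and by (3) every simple object is primitive. Then $a\le b-1$, so $q\ge16$ and $v<v_2(Q/2)$. Thus Lemma 3.3 applies to the numbers $\beta_{XY}/\sqrt2$. By (5), column $0$ is supported on the orbit of $0$, this orbit has size $w$, and
$$\beta_{00}=\sqrt2\,i^j(\omega+\omega^{-1}).$$
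Since $E=F=-1$, equation (6) gives $H=-1$. So $\sigma_h$ negates $\beta_{00}$, and $\omega$ has order $q$. Now (7) and (8) give $|\beta_{00}|=2$. This forces $\omega$ to have order $8$, a contradiction.

So column $0$ meets exactly one primitive orbit $O$, of size $w$. Fix $Y\in O$ and write $\beta_{Y0}=i^j(\omega+\omega^{-1})$.

*Step 2: $\omega$ has order at most $q/2$.*

Suppose that it has order $q$. The stabilizer of $0$ fixes $|\beta_{Y0}|^2$, so it lies in $\Sigma$. If it were smaller than $\Sigma$, then the orbit of $0$ would differ from $O$, and by $(*)$ it would carry the whole mass of column $0$. This is impossible, so $\sigma_h(s_{00})=\pm s_{00}$.

Write the left side of (7) as $\alpha+\alpha'$, where $\alpha$ is the sum over $O$. By (2), $\sigma_h(\alpha)=-\alpha$ and $\sigma_h(\alpha')=\alpha'$. By (8), $|\alpha|=Q^{-1/2}\ne0$. Hence $\alpha'=0$ and $\beta_{00}\overline{\beta_{00}}=1$. This is impossible, because $\beta_{00}$ is not a unit.

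It follows that $q\ge16$ and that $\sigma_h$ fixes $s_{Y0}\ne0$. Hence $He_Y=e_Y$, and $\sigma_h$ fixes all of column $Y$.

*Step 3: the structure of column $Y$.*

By (6),
$$\langle Fe_Y,e_Y\rangle=\langle FHEe_Y,e_Y\rangle=-\langle Fe_Y,e_Y\rangle.$$
So column $Y$ has mass exactly $\frac12$ on the primitive elements. It therefore meets one primitive orbit $O'$, where an entry of $\beta$ has the form $\beta'=i^{j'}(\omega'+\omega'^{-1})$. Since $\sigma_h$ fixes $\beta'$, the order of $\omega'$ is at most $q/2$.

Suppose that this order is at most $q/4$. Then $q\ge32$, and $\sigma_k(\beta')=\pm\beta'$ for all $k\equiv1\pmod{q/8}$. This gives four distinct columns $kY$ that agree up to signs on $O'$, each with mass $\frac12$ there. That contradicts Bessel's inequality. So $\omega'$ has order $q/2$, and $\sigma_g(\beta')=-\beta'$.

The vector $(\beta_{ZY})_Z$ and its image under $\sigma_g$ have equal norms. They are orthogonal because $gY\ne Y$. They are opposite on $O'$, which carries half of the squared norm of each. Equality in the Cauchy–Schwarz inequality then shows that
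$$\sigma_g(\beta_{ZY})=\beta_{ZY}\qquad(Z\notin O').\tag{9}$$

*Step 4: conclusion.*

Proposition 2.3(b) gives $v_2(\beta_{0Y})\le v_2(\beta')=8/q$. So $\omega$ has order exactly $q/2$, and $\sigma_g$ negates $\beta_{0Y}$. By (9), $0\in O'$. Thus $0$ is primitive, and $s_{00}\ne0$ gives $O=O'$. Taking $Y=0$ proves the assertions on $\beta_{00}$ and $\sigma_g$.

Finally $v=b-1-16/q$. Since $v<a-1$ and $q\ge16$, we get $a=b$. ∎

### 3.4. Fusion Rules

**Lemma 3.6.** *If $\mathcal C$ is positive, the factor $\mathcal P$ of Theorem 2.4 is as described in Theorem 3.1(ii).*

*Proof.* The objects $k0$ are self-dual, because their characters $X\mapsto\sigma_k(d_X)$ are real. By (4) their dimensions are $|\sigma_k(\beta_{00})/\beta_{00}|$. These are at least $1$, so $\beta_{00}$ has the smallest modulus among its conjugates.

*Odd $p$.* Here $|\beta_{00}|=2\sin(\pi/q)$. So $\dim\mathcal P=q/(4\sin^2(\pi/q))$, and some $X=k0$ has dimension $2\cos(\pi/q)$.

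Consider the graph of multiplication by $X$ on the subcategory that it generates. It is connected and has norm $2\cos(\pi/q)$ with $q$ odd. By the classification of graphs of norm less than $2$ (see [GHJ, §1.4]), it is a path on $q-1$ vertices, or a path on $(q-1)/2$ vertices with a loop at one end. The unit is an end without a loop. So the graph determines the fusion rules, which are those of $SU(2)_{q-2}$ or $PSU(2)_{q-2}$. Comparing dimensions shows that the second case holds and that $X$ generates $\mathcal P$.

*The case $p=2$.* Put $\kappa=q/4$ and $f=g0$. By (4) and Lemma 3.5, $\chi_Z(f)$ is $1$ on $O$ and $-1$ on $\Lambda\setminus O$. So $f$ is invertible of order $2$, and $\theta_f=t_0^{g^2-1}=-1$. Its centralizer $\mathcal P_0$ in $\mathcal P$ has simple classes $O$. Thus $\mathcal P_0$ is super-modular and $\mathcal P$ is a minimal modular extension of it. Every invertible object has dimension $1$, so it centralizes each $k0$. Hence the invertible objects of $\mathcal P$ are $\mathbf 1$ and $f$.

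For $\kappa=4$ we are done, so let $\kappa\ge8$. Since $|\beta_{00}|=2\sin(\pi/\kappa)$, the dimensions in $\mathcal P_0$ are
$$[j]=\frac{\sin(\pi j/\kappa)}{\sin(\pi/\kappa)},\qquad j=1,3,\dots,m,\qquad m=\kappa/2-1.$$
Each occurs for exactly one pair $\{X_j,fX_j\}$, and we take $X_1=\mathbf 1$. These numbers are linearly independent over $\mathbb Q$. So they determine the naive fusion coefficients $\hat N_{ij}^l=N_{ij}^l+N_{ij}^{fl}$, which must be those of $PSU(2)_{\kappa-2}$.

It remains to find the differences $N_{ij}^l-N_{ij}^{fl}$. They are the structure constants of $K(\mathcal P_0)/(f+1)$ in the basis $x_j$ given by the $X_j$. Each has absolute value at most $\hat N_{ij}^l$ and has the same parity. After exchanging $X_j$ with $fX_j$ where necessary,
$$x_3x_j=x_{j-2}+c_jx_j+x_{j+2}\quad(3\le j<m),\qquad x_3x_m=x_{m-2}+c_mx_m,$$
with $c_j=\pm1$ for $j<m$, with $c_m\in\{0,\pm2\}$, and with $c_3\ge0$.

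If $m>3$, then $x_5=x_3^2-x_3-1$. For $3\le j<m$, the coefficient of $x_j$ in $x_5x_j$ is $2-c_j$, while $\hat N_{5j}^j=1$. For $j=m$ it is $c_m^2-c_m$, while $\hat N_{5m}^m=2$. So in every case $c_j=1$ for $j<m$, and $c_m\in\{0,2\}$. Multiplication by $x_3$ determines all the structure constants.

If $c_m=2$, the differences equal the sums. The $X_j$ then span a fusion subcategory $\mathcal D$ with $\mathcal P_0=\mathcal D\boxtimes\mathrm{sVec}$. This $\mathcal D$ is modular and nontrivial. Its Galois action is transitive, since its dimensions are linearly independent over $\mathbb Q$. By [NWZ], the $T$-matrix of a nontrivial transitive modular category has odd order greater than $1$. This is impossible in $\mathcal P$.

So $c_m=0$, which gives the fusion rules of $PSU(2)_{\kappa-2}$. ∎

## 4. Super-Modular and Spin Modular Categories

A super-modular category $\mathcal B$ is **split** if it is the Deligne product of $\mathrm{sVec}$ and a modular category. By [JFR], every $\mathcal B$ has a positive minimal modular extension $\mathcal C$, and $\mathcal B$ is the centralizer of $f$ in $\mathcal C$. There are sixteen such extensions [LKW, BGHNPRW].

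At least one of them has $16\mid N$. To see this, let $\mathcal I=\{\mathbf 1,\psi,\sigma\}$ be the Ising category with $\theta_\sigma=e^{\pi i/8}$. Condensing $f\boxtimes\psi$ in $\mathcal C\boxtimes\mathcal I$ gives another minimal modular extension of $\mathcal B$. For each simple $V\in\mathcal C$ outside $\mathcal B$, it has an object of twist $\theta_Ve^{\pi i/8}$. At least one of $\theta_V$ and $\theta_Ve^{\pi i/8}$ has order divisible by $16$.

**Theorem 4.1.** *Let $\mathcal B$ be super-modular. Let $2^{n+2}$ be the largest power of $2$ dividing the order of the $T$-matrix of one of its positive minimal modular extensions, so that $n\ge2$. Then exactly one of the following holds:*

(a) *$2^n$ divides $\dim\mathcal B$.*

(b) *$\mathcal B\cong\mathcal P_0\boxtimes\mathcal K$, where $\mathcal P_0$ is super-modular with the fusion rules of $PSU(2)_{2^n-2}$, and $\mathcal K$ is modular of dimension prime to $2$.*

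*Proof.* Take an extension $\mathcal C$ with $v_2(N)=n+2$. If (a) fails, then
$$v_2(2\dim\mathcal C)=v_2(4\dim\mathcal B)<n+2.$$
So $\mathcal C\cong\mathcal P\boxtimes\mathcal K$ as in Theorem 3.1. As $\dim\mathcal K$ is prime to $2$, the category $\mathcal K$ has no invertible object of order $2$. Hence the fermion of $\mathcal B$ is the unique nontrivial invertible object of $\mathcal P$. Taking its centralizer gives (b).

Conversely, (b) implies $v_2(\dim\mathcal B)=n-2^{2-n}<n$, so (a) fails. ∎

**Corollary 4.2.** *If $4$ does not divide the dimension of a super-modular category $\mathcal B$, then $\mathcal B\cong\mathrm{sVec}\boxtimes\mathcal K$, where $\mathcal K$ is modular of dimension prime to $2$.*

*Proof.* Case (b) holds, and $n-2^{2-n}<2$ forces $n=2$. ∎

This is sharp, since $PSU(2)_{10}$ is non-split and has dimension $12(2+\sqrt3)$. The last conjecture of [BGNPRW] predicts that $\mathcal B$ splits when its fermionic quotient has the $S$-matrix of a modular category $\mathcal D$. Corollary 4.2 proves this whenever $2\nmid\dim\mathcal D$.

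A **spin modular category** is a modular category with a chosen fermion. The next statement extends Kitaev's sixteen-fold way [K] to arbitrary rank.

**Corollary 4.3.** *A positive spin modular category whose dimension is not divisible by $8$ is equivalent to $SO(m)_1\boxtimes\mathcal K$, where $1\le m\le16$ and $\dim\mathcal K$ is prime to $2$.*

*Proof.* By Corollary 4.2, the centralizer of the fermion is $\mathrm{sVec}\boxtimes\mathcal K$. By Theorem 2.1(c), the category is the product of $\mathcal K$ and a spin modular category of dimension $4$. These are the sixteen categories $SO(m)_1$ of [K]. ∎

Positivity was not used in Lemmas 3.4 and 3.5, which suggests the following.

**Conjecture 4.4.** *The factorization and the fusion rules in Theorem 3.1(ii) hold for every modular category satisfying the hypothesis of that theorem.*
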